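# Flat submetries of Alexandrov spaces and the soul conjecture in codimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a weakly integrable submetry onto an Alexandrov space without boundary is a flat bundle, with a sharp Lipschitz bound on its holonomy. In nonnegative curvature it is locally a metric product. This proves two conjectures of Li and Rong and extends their splitting theorem for souls of codimension two to every codimension. We also prove Perelman's soul conjecture for souls of codimension two, in every dimension and with no topological hypothesis.

## 1. Introduction

Alexandrov spaces are complete, connected, finite dimensional, and have curvature bounded below. A noncompact space $X$ of nonnegative curvature has a soul $S$ and a $1$-Lipschitz Sharafutdinov retraction $\phi:X\to S$ [P1].

Let $f:X^n\to Y^m$ be a submetry. A *section* over an open set $U\subset Y$ is a locally $1$-Lipschitz map $s:U\to X$ with $f\circ s=\mathrm{id}$. Such a map is locally distance preserving. Following Li and Rong [LR], $f$ is *weakly integrable* if every $x\in X$ lies on a section. It is *integrable* if moreover this section is tangent to all horizontal directions at $x$.

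### Previous results

For Riemannian manifolds of nonnegative curvature, integrability forces a local splitting. This is due to Strake [St] and Yim [Yi] for $\phi$, and to Walschap [Wa] in general. Li and Rong conjectured the following for Alexandrov spaces.

- **[LR, Conjecture 0.9].** If $\partial Y=\emptyset$, a weakly integrable submetry is integrable. If moreover $X$ has curvature $\ge1$, then $n=m$.
- **[LR, Conjecture 0.11].** If $\phi$ is an integrable submetry, then the universal cover splits as $\tilde X=\tilde S\times\phi^{-1}(p)$.

Their Theorem A gives infinitesimal information on weakly integrable submetries, including the constancy of the vertical dimension along strata. Their Theorem B proves integrability under extra hypotheses, such as $n-m\le1$, or $Y$ having no proper extremal subset, or $X$ being *topologically nice* (all iterated spaces of directions are spheres). They obtain the splitting if the fibers are assumed locally convex (Theorem C), or if $S$ has codimension two (Theorem F, stated for topologically nice $X$).

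Perelman proved the Riemannian soul conjecture [P2] and asked whether it holds for Alexandrov spaces: *if the curvature is $\ge\kappa>0$ on some open set, is $S$ a point?* This is known in the following cases:

- $S$ has dimension or codimension one (Shioya–Yamaguchi [SY]);
- $S$ has codimension two and $X$ is topologically nice (Li [Li]);
- $\dim X=4$ (Rong–Wang [RW]).

The preprint [CDM] announced the general case, but the later papers [Li, RW, LR] treat it as open.

### New results

**Theorem 1.** *Let $X^n$ have curvature $\ge-k^2$, where $k\ge0$. Let $f:X\to Y^m$ be a weakly integrable submetry, with $m\ge1$ and $\partial Y=\emptyset$. Let $\pi:(\tilde Y,\tilde y_0)\to(Y,y_0)$ be the universal cover. Give $F=f^{-1}(y_0)$ its induced length metric, with infinite distance between components.*

*Then there is a locally bi-Lipschitz covering map $T:\tilde Y\times F\to X$ such that $f(T(\tilde y,z))=\pi(\tilde y)$, $T(\tilde y_0,z)=z$, and each $T(\cdot,z)$ is locally distance preserving. For every curve $\beta$ in $B_r(\tilde y_0)\times F$, lengths satisfy*
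$$e^{-kr}L(\beta)\le L(T\circ\beta)\le e^{kr}L(\beta).\tag{1}$$

A Busemann function on hyperbolic space shows that (1) is sharp. The map $|\cdot|:\mathbb R^2\to[0,\infty)$ shows that $\partial Y=\emptyset$ is needed.

**Corollary 2.** *Conjectures 0.9 and 0.11 of [LR] hold. More precisely, in Theorem 1:*

1. *At every point, $T_xX=T_{f(x)}Y\times C(V_x)$ and $d_xf$ is the projection. Here $V_x$ is the set of vertical directions. So $f$ is integrable and $\dim V_x=n-m-1$ everywhere.*
2. *If $k=0$, then $X$ is isometric to $(\tilde Y\times F)/\pi_1(Y)$. If also the curvature is $\ge\kappa>0$ on some open set, then $n=m$.*
3. *If a Sharafutdinov retraction is a weakly integrable submetry, then $\tilde X=\tilde S\times F$ isometrically, in any codimension.*

**Theorem 3.** *Let $X$ be a noncompact Alexandrov space of nonnegative curvature whose soul has positive dimension and codimension two. Then every nonempty open subset of $X$ contains an isometric copy of a Euclidean square. Hence the soul conjecture holds whenever the soul has codimension two.*

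The proofs of Theorems 1 and 3 are independent. We do not settle the soul conjecture in higher codimension, and Theorem 3 does not assert that $\phi$ is a submetry.

## 2. Tools

Geodesics are minimizing unless called local. A function is $\lambda$-concave if it is locally Lipschitz and its second derivative along unit speed geodesics is at most $\lambda$. We freely use comparison, first variation, non-branching, globalization and the splitting theorem [BGP, AKP]. We also use the following results.

**(T1)** Regular points, those with Euclidean tangent cone, have full measure. If $\partial Y^m=\emptyset$, the other points form a set of Hausdorff dimension at most $m-2$. For small fixed $\delta$, the set $Y^\circ$ of $(m,\delta)$-strained points is open, contains the regular points, and is locally bi-Lipschitz to $\mathbb R^m$ [BGP, OS]. If a geodesic contains a regular point, possibly an endpoint, then all its interior points are regular [Pe1].

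**(T2)** A locally Lipschitz function has a linear differential almost everywhere. If this differential has norm at most $C$ almost everywhere, the function is locally $C$-Lipschitz. (See [AKP, Be].)

**(T3)** In a space without boundary, at almost every point, almost every direction starts a local geodesic defined on $[0,\infty)$. This is due to Bruè–Mondino–Semola [BMS], building on Kapovitch–Lytchak–Petrunin [KLP].

**(T4)** Differentials of semiconcave functions are concave. In a space without boundary, every direction starts a quasigeodesic defined on $[0,\infty)$. Every $\lambda$-concave function is $\lambda$-concave along quasigeodesics. Quasigeodesics have unit one-sided tangent vectors, and a limit of quasigeodesics in a fixed space is a quasigeodesic [Pe2].

**(T5)** Every point $y$ is the center of an open ball that admits a Lipschitz contraction to $y$ fixing $y$ [MY, Theorem 1.2].

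**Lemma 2.1.** *A nonnegative concave function on a space without boundary is constant. If a semiconcave function has a local minimum at a non-boundary point, then its differential there vanishes.*

*Proof.* A nonnegative concave function is nondecreasing along every infinite quasigeodesic. So all its directional derivatives are nonnegative, and it is constant along geodesics. For the second statement, apply the first to the differential. ∎

**Lemma 2.2.** *Let $N\subset X^n$ satisfy $\mathcal H^{n-1}(N)=0$, and let $x\notin N$. For almost every $x'$, no geodesic $[xx']$ meets $N$.*

*Proof.* Suppose $z\in N\cap[xx']$, and put $\mu=|xx'|/|xz|$. By triangle comparison, $x'$ is a Lipschitz function of $(z,\mu)$ on each set where $\mu$ and $|xx'|$ are bounded. Since $\mathcal H^n(N\times\mathbb R)=0$, these points $x'$ form a null set. ∎

## 3. Proof of Theorem 1

Write $X^\circ=f^{-1}(Y^\circ)$ and $F_y=f^{-1}(y)$. Let $d_F$ denote the induced length metric on any fiber.

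### 3.1. Sections over strained points

The first two lemmas are close to results in [LR, §§2, 4]. We give direct proofs.

**Lemma 3.1.** *Every point of $Y^\circ$ has a neighborhood $B$ and a constant $C$ with the following property. If $s_1,s_2$ are sections over a connected open subset of $B$, and $\Delta(y)=|s_1(y)s_2(y)|$, then either $\Delta\equiv0$ or $\log\Delta$ is locally $C$-Lipschitz.*

*Proof.* Let $B$ be a ball of radius $r$, so small that one strainer works on the concentric closed ball $B'$ of radius $2r$. For a point $a$ of the strainer, $h=d_a\circ f$ is the distance to $F_a$. It is therefore $\Lambda$-concave on $f^{-1}(B')$ for some $\Lambda>0$.

Suppose $0<\Delta(y)<r$. Take any geodesic between $s_1(y)$ and $s_2(y)$, with direction $\eta_i$ at $s_i(y)$. It stays in $f^{-1}(B')$, and $h$ has equal values at its ends. Hence $dh(\eta_i)\ge-\Lambda\Delta/2$.

The curve $s_i\circ[ya]$ starts a shortest path to $F_a$. So its angle $\alpha_i$ with $\eta_i$ satisfies $\cos\alpha_i\le\Lambda\Delta/2$. The first variation formula gives $d\Delta(\uparrow_y^a)\ge-\Lambda\Delta$.

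Where $d\Delta$ is linear, these inequalities for the $2m$ strainer directions give $|d\Delta|\le C\Delta$. The same bound is trivial where $\Delta=0$ or $\Delta\ge r$. Apply (T2) to $\log(\Delta+\varepsilon)$ and let $\varepsilon\to0$. ∎

A *chart* is an open subset $U$ of such a set $B$, identified with a Euclidean open ball by a bi-Lipschitz map.

**Lemma 3.2.** *Each $x\in f^{-1}(U)$ lies on exactly one section $s_x$ over the chart $U$.*

*Proof.* Uniqueness follows from Lemma 3.1. Let $U_t$ be the image of $U$ under the homothety with center $f(x)$ and ratio $t$. Take the largest $t\le1$ for which there is a section $s$ through $x$ over $U_t$, and suppose $t<1$.

The map $s$ is Lipschitz, so it extends to $\overline U_t$. For each $y\in\partial U_t$, choose a section through $s(y)$ over a Euclidean ball $D_y\subset U$ centered at $y$. Its distance from $s$ tends to zero at $y$. By Lemma 3.1, it agrees with $s$ on the convex set $D_y\cap\overline U_t$.

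If $D_y$ meets $D_{y'}$, the intersection contains a point of the segment $yy'\subset\overline U_t$. So the two sections agree on the intersection. Thus $s$ extends to a neighborhood of $\overline U_t$, a contradiction. ∎

For $y\in U$, define $P_y:f^{-1}(U)\to F_y$ by $P_y(x)=s_x(y)$. After enlarging $C$, Lemma 3.1 gives
$$|P_{y'}x\;P_{y'}x'|\le e^{C|yy'|}\,|P_yx\;P_yx'|.\tag{2}$$
So $(f,P_y):f^{-1}(U)\to U\times F_y$ is bi-Lipschitz for the ambient metric on $F_y$. Since $P_y$ is a Lipschitz retraction, $d_F$ and the ambient metric are uniformly comparable at small distances on $F_y$.

Following sections along a path $\alpha$ in $Y^\circ$ defines a bi-Lipschitz *transport* $P_\alpha:F_{\alpha(0)}\to F_{\alpha(1)}$. It depends only on the homotopy class of $\alpha$ in $Y^\circ$, and it moves each point by at most $L(\alpha)$.

**Lemma 3.3.** *Let $\beta$ be a Lipschitz curve in $f^{-1}(U)$. For almost every $t$, the vertical speed*
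$$v(t)=\lim_{\tau\to t}\frac{|\beta(t)\;P_{f\beta(t)}\beta(\tau)|}{|\tau-t|}$$
*exists, and $|\beta'|^2=|(f\beta)'|^2+v^2$.*

*Proof.* Fix $x$ and put $y=f(x)$. It suffices to show that, as $x_i\to x$,
$$|xx_i|^2=|y\,f(x_i)|^2+|x\,P_yx_i|^2+o(|xx_i|^2).$$
Rescale by $1/|xx_i|$ and pass to a subsequence. The sections $s_{x_i}$ converge to a distance preserving map $\sigma:T_yY\to T_xX$ with $df\circ\sigma=\mathrm{id}$. The function $q(w)=|\sigma(w)|^2-|w|^2$ is nonnegative.

In any Euclidean cone, $|\gamma(t)|^2-t^2$ is affine along every unit speed geodesic $\gamma$. So $q$ is affine, and by Lemma 2.1 it is constant. Thus $|\sigma(w)|^2=|w|^2+|\sigma(0)|^2$, which is the required formula. ∎

### 3.2. The sharp estimate

Let $\psi$ be a Lipschitz function on $f^{-1}(U)$ that is constant on each section. Any Lipschitz function on one fiber extends uniquely to such a function. It can be continued by transport along any path in $Y^\circ$. Put
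$$\lambda(x)=\lim_{r\to0}\operatorname{Lip}\big(\psi|_{F_{f(x)}\cap B_r(x)}\big).$$
By (2), on each section either $\lambda\equiv0$ or $\log\lambda$ is $C$-Lipschitz. The function $\lambda$ is upper semicontinuous on fibers, and hence on $f^{-1}(U)$. Along a Lipschitz curve $\beta$ we have $|(\psi\beta)'|\le\lambda v$ almost everywhere.

The next proposition replaces the Riccati equation used in the smooth case [Wa, Wi].

**Proposition 3.4.** *If $\lambda\ne0$ on a section $s$, then $\log\lambda\circ s$ is locally $k$-Lipschitz.*

*Proof.* Let $\gamma:(-\epsilon,\epsilon)\to U$ be a unit speed geodesic. Then $c=s\circ\gamma$ is a geodesic. Put $J(t)=1/\lambda(c(t))$. We first prove
$$J''\le k^2J.\tag{3}$$

Choose distinct points $x_i,x_i'\to c(0)$ in $F_{\gamma(0)}$ such that, with $\varepsilon_i=|x_ix_i'|$,
$$|\psi(x_i)-\psi(x_i')|/\varepsilon_i\to\lambda(c(0)).$$
Let $c_i=s_{x_i'}\circ\gamma$ and $D_i(t)=|x_i\,c_i(t)|$.

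Fix a small $t>0$. Let $\beta_i:[0,t]\to X$ be a constant speed geodesic from $x_i$ to $c_i(t)$. Since $c|_{[0,t]}$ is the unique geodesic between its ends, $\beta_i\to c|_{[0,t]}$. The curve $f\beta_i$ has length at least $t$, and $\psi$ is constant on $c_i$. So Lemma 3.3 and the Cauchy–Schwarz inequality give
$$\frac{D_i(t)^2}{t}=\int_0^t|\beta_i'|^2\ge t+\frac{(\psi(x_i)-\psi(x_i'))^2}{\int_0^t\lambda(\beta_i)^2}.$$
By upper semicontinuity of $\lambda$,
$$\liminf_i\frac{D_i(t)^2-t^2}{\varepsilon_i^2}\ge\frac1{M(t)},\qquad M(t)=\frac1t\int_0^t\frac{J(0)^2}{J(\tau)^2}\,d\tau.\tag{4}$$
The same holds for $t<0$.

Below, expressions involving $k$ are read as limits when $k=0$. Comparison along the geodesic $c_i$ shows that
$$E_i(t)=\frac{2(\cosh kD_i(t)-\cosh kt)}{k^2\varepsilon_i^2}$$
satisfies $E_i''\le k^2E_i$. Hence $E_i(t)+E_i(-t)\le2E_i(0)\cosh kt$. We have $E_i(0)\to1$, and (4) gives $\liminf E_i(t)\ge\sinh(kt)/(kt\,M(t))$. Therefore
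$$\frac1{M(t)}+\frac1{M(-t)}\le2kt\coth kt=2+\tfrac23k^2t^2+O(t^4).\tag{5}$$

Suppose $J(t)\ge J(0)(1+at+bt^2/2)$ near $0$. Then
$$M(t)\le1-at+(a^2-b/3)t^2+O(t^3),\qquad\text{so}\qquad \frac1{M(t)}\ge1+at+\frac b3t^2+O(t^3).$$
By (5), $b\le k^2$. The same argument applies at every parameter value. This proves (3) in the viscosity sense, which is equivalent to the usual comparison sense.

Now let $y$ be a regular point at which $1/\lambda\circ s$ has a linear differential and (T3) holds. An infinite local geodesic from $y$ stays in $Y^\circ$ by (T1). Continue $s$ and $\psi$ along it. By (3),
$$0<J(t)\le J(0)\cosh kt+J'(0)\frac{\sinh kt}{k}\qquad\text{for all }t>0.$$
So $J'(0)\ge-kJ(0)$. This holds for almost every direction at $y$, so $|d\log\lambda\circ s|\le k$ at $y$. Now apply (T2). ∎

**Corollary 3.5.** *(a) For a rectifiable path $\alpha$ in $Y^\circ$, the transport $P_\alpha$ is $e^{kL(\alpha)}$-bi-Lipschitz for $d_F$.*

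*(b) Let $\beta:[0,1]\to X^\circ$ be Lipschitz. Let $Q_t$ be transport along a fixed path ending at $f\beta(0)$, followed by transport along $f\beta|_{[0,t]}$. Put $z(t)=Q_t^{-1}\beta(t)$. If every $Q_t$ is $A$-bi-Lipschitz for $d_F$, then $A^{-1}|z'|\le v\le A|z'|$ almost everywhere.*

*Proof.* (a) Let $\eta$ be a curve in the initial fiber, and put $\psi=d_{P_\alpha\eta(0)}\circ P_\alpha$. The continuation of $\psi$ to the final fiber is $1$-Lipschitz. By Proposition 3.4, $\lambda\le e^{kL(\alpha)}$ on the initial fiber. Hence
$$|P_\alpha\eta(0)\;P_\alpha\eta(1)|\le e^{kL(\alpha)}L(\eta).$$
Apply this to subarcs of $\eta$, and then to the reversed path.

(b) For each rational $t_0$, the speed of $Q_{t_0}z$ is within a factor $A$ of $|z'|$ almost everywhere. Near $t_0$ this curve is $P_{f\beta(t_0)}\beta$. Let $t_0\to t$ and use (2). ∎

### 3.3. Crossing the singular set

**Lemma 3.6.** $\mathcal H^{n-1}(X\setminus X^\circ)=0$.

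*Proof.* Fix a regular point $y_1$ in a chart $U$, and a compact set $Q\subset F_{y_1}$. The product $U\times Q$ is bi-Lipschitz to a bounded subset of $X$. So its $\varepsilon$-separated subsets have $O(\varepsilon^{-n})$ elements. It follows that $Q$ is covered by $O(\varepsilon^{m-n})$ sets of $d_F$-diameter $O(\varepsilon)$.

Let $G\subset X$ be bounded, and let $B_\varepsilon(y)$ be a small ball meeting $f(G)$. Join $y_1$ to a regular point of this ball by a geodesic $\alpha$, which lies in $Y^\circ$. Then $G\cap f^{-1}(B_\varepsilon(y))$ lies within $2\varepsilon$ of $P_\alpha(Q)$, for a compact $Q$ depending only on $G$.

By Corollary 3.5(a), this set is covered by $O(\varepsilon^{m-n})$ balls of radius $O(\varepsilon)$, uniformly in $y$. Its $(n-1)$-dimensional Hausdorff content is thus $O(\varepsilon^{m-1})$. The lemma follows since $\mathcal H^{m-1}(Y\setminus Y^\circ)=0$. ∎

**Lemma 3.7.** *Let $\alpha:[0,1]\to Y$ be rectifiable, with $\alpha([0,1))\subset Y^\circ$. Let $c(t)$ be the transport of a point along $\alpha$, and let $s$ be any section through $x=\lim_{t\to1}c(t)$. Then $c(t)=s(\alpha(t))$ for $t$ near $1$.*

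*Proof.* We claim that, for $x'\in X^\circ$ close to $x$,
$$d_F\big(x',s(f(x'))\big)\le2|xx'|.\tag{6}$$
Take $x_1=s(y_1)\in X^\circ$ arbitrarily close to $x$. By Lemmas 2.2 and 3.6, there is $x_2$ arbitrarily close to $x'$ such that a geodesic $\beta=[x_1x_2]$ lies in $X^\circ$. Let $\ell$ be its length.

By Corollary 3.5, transporting $\beta$ back along its own projection gives a curve in $F_{y_1}$ of length at most $e^{k\ell}\ell$. Transport this curve along the whole of $f\beta$, which stays in the domain of $s$. The result joins $s(f(x_2))$ to $x_2$ in their fiber and has length at most $e^{2k\ell}\ell$. The left side of (6) is continuous on $X^\circ$, by Corollary 3.5(a) and the local comparability of the two fiber metrics. So (6) follows.

By (6), $d_F(c(t),s(\alpha(t)))\to0$. By Corollary 3.5(a), this quantity changes by at most a bounded factor for $t$ near $1$. Hence it vanishes there. ∎

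Let $\mathcal E$ be the space of germs of sections, with its usual sheaf topology. The projection $\mathcal E\to Y$ is a local homeomorphism.

**Lemma 3.8.** *The projection $\mathcal E\to Y$ is a covering, and the evaluation map $\mathcal E\to X$ is bijective.*

*Proof.* If $V\subset Y$ is open and connected, then $V\cap Y^\circ$ is dense in $V$, and it is connected by Lemma 2.2. So two sections over $V$ that agree at one point of $Y^\circ$ agree everywhere. Hence $\mathcal E$ is Hausdorff, and lifts of paths are unique.

Given two sections through $x$, apply Lemma 3.7 to a short geodesic from a regular point to $f(x)$. It shows that they have the same germ. Thus evaluation is bijective.

Next we show that every Lipschitz path $\alpha$ lifts to $\mathcal E$. Suppose a lift $e(t)$ exists on $[0,1)$. Take a sufficiently fine partition $t_j\uparrow1$. Move each $e(t_j)$ along a sufficiently short path, of length at most $2^{-j}$, to a germ $e_j$ over a regular point. Join consecutive germs $e_j$ over geodesics, each inside one section.

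This gives a path of finite length over $Y^\circ$ whose projection tends to $\alpha(1)$. By Lemma 3.7, the $e_j$ are eventually germs of one section $s$ defined near $\alpha(1)$. By uniqueness of lifts, so are the $e(t_j)$, and then so is $e(t)$ for $t$ near $1$. Hence the lift extends to $t=1$.

Finally, let $W$ be a ball about $y$ as in (T5). Lift the tracks of the contraction, starting from a given germ at $y$. By the usual homotopy lifting argument for Hausdorff local homeomorphisms, this gives a continuous section of $\mathcal E$ over $W$. Existence and uniqueness of lifts show that these sections partition $\mathcal E|_W$. ∎

*Proof of Theorem 1.* By Lemma 3.8, the germ through $z\in F$ extends to a locally distance preserving map $T(\cdot,z):\tilde Y\to X$. If $\tilde W\subset\tilde Y$ is a small ball with image $W$, then $T:\tilde W\times F\to f^{-1}(W)$ is bijective.

Suppose first that $y_0$ is regular. If $\pi(\tilde y)\in Y^\circ$, then a geodesic $[\tilde y_0\tilde y]$ projects into $Y^\circ$. So $T(\tilde y,\cdot)$ is $e^{k|\tilde y_0\tilde y|}$-bi-Lipschitz for $d_F$. By density of such $\tilde y$, the map $T$ is locally Lipschitz everywhere. Over $Y^\circ$ it is locally bi-Lipschitz and open. Lemma 3.3 and Corollary 3.5(b) give (1) for curves lying over $Y^\circ$.

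Let $\tilde W\subset B_r(\tilde y_0)$ and $p,p'\in\tilde W\times F$.

- Suppose $p,p'$ are close. Perturb their first coordinates to regular points. The perturbed points are joined by almost shortest curves over $Y^\circ$. In the limit, $|Tp\,Tp'|\le e^{kr}|pp'|$.
- Suppose $Tp,Tp'$ are close. By Lemmas 2.2 and 3.6, we can perturb $p,p'$ so that a geodesic between their images lies in $X^\circ\cap f^{-1}(W)$. Pulling it back and passing to the limit gives $|pp'|\le e^{kr}|Tp\,Tp'|$.

So $T:\tilde W\times F\to f^{-1}(W)$ is a locally $e^{kr}$-bi-Lipschitz homeomorphism. This proves the theorem for regular $y_0$.

For general $y_0$, apply this result at a nearby regular point $y_1$. It identifies $F_{y_1}$ with $F_{y_0}$ by a homeomorphism that distorts lengths by at most $e^{k|y_0y_1|}$. Let $y_1\to y_0$. ∎

*Proof of Corollary 2.* (1) Take $y_0=f(x)$ and blow up $T$ at $(\tilde y_0,x)$. The bi-Lipschitz constants tend to $1$. So a subsequential limit is an isometry $T_{y_0}Y\times N\to T_xX$ under which $df$ is the projection. The horizontal cone is therefore $T_{y_0}Y\times\{0\}$, which is the tangent cone of the section. The vertical cone is $N$.

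(2) For $k=0$, the map $T$ is a local isometry. Its fibers are the orbits of the diagonal action of $\pi_1(Y)$, which acts isometrically on $F$ by transport. If $n>m$, every open set therefore contains a flat square.

(3) The bundle projection $\phi$ is a homotopy equivalence, so $F$ is connected and simply connected. Hence $T$ is the universal covering. ∎

## 4. Proof of Theorem 3

### 4.1. Setup and reduction

Call $K$ a *cell* if it is a compact nonnegatively curved space of dimension $m+2$, with nonempty boundary, whose soul has dimension $m\ge1$.

We recall the soul construction [P1]. The function $\rho=d_{\partial K}$ is concave. Put $C_0=K$, and let $C_{j+1}$ be the maximum set of the concave function $\rho_j=d_{\partial C_j}$ on $C_j$. The process ends at a convex set $S$ without boundary.

The gradient flow of a concave function on a compact Alexandrov space gives a $1$-Lipschitz deformation retraction onto its maximum set. The composition of these retractions is $\phi:K\to S$. Since $H^{\dim S}(S;\mathbb Z_2)\ne0$ [GP], the homotopy type of $K$ determines $\dim S$.

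Let $a=\max\rho$. A *spoke* is a geodesic of length $a$ from $S$ to $\partial K$. The union of the spokes is the compact set
$$Z=\{x:\rho(x)+|xS|=a\}.$$
Note that $\rho(x)+|xS|\ge a$ for all $x$. A reversed spoke is a gradient curve of $\rho$, so $\phi$ maps each spoke to its initial point. Each spoke is perpendicular to $S$, by Lemma 2.1 applied on $S$ to the distance from an interior point of the spoke.

The flat strip theorem of Shioya–Yamaguchi ([SY]; see [RW, Lemma 1.4]) therefore gives:

**(FS)** *A spoke and a geodesic of $S$ with the same initial point are two sides of an isometrically embedded Euclidean rectangle. The side opposite the geodesic lies in $\partial K$.*

In particular, this rectangle is a union of spokes.

Li [Li] and Rong–Wang [RW] flow away from such flat strips and use a degree argument, which is where their extra hypotheses enter. We instead cut along the strips repeatedly.

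**Proposition 4.1.** *Let $K$ be a cell and $\Omega$ a component of $K\setminus(Z\cup\partial K)$. Then the completion $K'$ of $\Omega$ in its length metric is a cell, and $\partial K'=K'\setminus\Omega$.*

*Proof of Theorem 3, assuming Proposition 4.1.* Suppose some open ball $B=B_r(x)$ contains no flat square. A large superlevel set $K_0$ of the Busemann function is convex and deformation retracts to the soul, so it is a cell. After replacing $B$ by a smaller ball, we may assume $B\subset\Omega_0=K_0\setminus\partial K_0$.

By (FS), $B$ meets no spoke. So it lies in a component $\Omega_1$ as in Proposition 4.1, whose completion $K_1$ is again a cell. The metric is locally unchanged on $\Omega_1$, so we can repeat the argument. We obtain open sets $\Omega_0\supset\Omega_1\supset\cdots\supset B$, with completions $K_j$ and souls $S_j\subset\Omega_j\setminus\Omega_{j+1}$.

On $\Omega_j$, the distance to $\partial K_j$ equals the distance in $K_0$ to $K_0\setminus\Omega_j$. It is at least $r$ at $x$, hence at least $r$ on $S_j$. For $i<j$, the soul $S_i$ misses $\Omega_j$, so $|S_iS_j|\ge r$. This contradicts the compactness of $K_0$. ∎

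### 4.2. Two properties of $Z$

**Lemma 4.2.** *If $q\in S$ and $x\notin Z$, then a geodesic $[qx]$ meets $Z$ only at $q$.*

*Proof.* Let $\sigma:[0,t]\to K$ be this geodesic, and suppose $z=\sigma(t_0)\in Z$ with $0<t_0<t$. Put $p=\phi(z)$, and write $|zp|=a-\rho(z)=t_0\sin\alpha$ with $0\le\alpha\le\pi/2$. Concavity of $\rho$ gives $a-\rho(x)\ge t\sin\alpha$. It suffices to prove $|xS|\le t\sin\alpha$, since then $x\in Z$.

This is clear if $p=q$. Otherwise, consider the rectangle on $[pq]$ and the spoke through $z$. It contains a geodesic from $q$ to $z$ making angle $\alpha$ with $[qp]$. By non-branching, this geodesic is $\sigma|_{[0,t_0]}$.

Let $\gamma$ be a quasigeodesic of $S$ starting in the direction of $[qp]$. Since $d_x^2|_S$ is $2$-concave,
$$|x\gamma(\tau)|^2\le t^2-2t\tau\cos\alpha+\tau^2.$$
Take $\tau=t\cos\alpha$. ∎

For open spaces, the analogue of the next lemma is due to Li [Li] in the topologically nice case and to Rong–Wang [RW, Theorem 0.6] in general. We need it for cells. Our proof perturbs the distance function so that nearest points lie over regular points of $S$. The final comparison follows the proof of the concavity of $d_{\partial K}$ in [P1, Pe2].

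**Lemma 4.3.** *The function $h=d_{Z\cup\partial K}$ is concave along geodesics in $\{h>0\}$.*

*Proof.* Choose a dense sequence $(q_i)_{i\ge1}$ in $S$, and put $\theta=\sum2^{-i}d_{q_i}^2$. This function is $2$-concave on $S$. For small $\varepsilon>0$, define
$$g(x)=\min_{p\in Z}\big(|xp|+\varepsilon\theta(\phi(p))\big).$$
As $\varepsilon\to0$, the function $\min(\rho,g)$ converges uniformly to $h$. So it suffices to show that $\min(\rho,g)$ is $4\varepsilon$-concave on $\{h>0\}$.

Since $\rho$ is concave, this reduces to the following claim. Let $c$ be a unit speed geodesic through $x=c(0)\notin Z$, with $g(x)<\rho(x)$. Then there is $b$ such that
$$g(c(t))\le g(x)+bt+2\varepsilon t^2\qquad\text{for small }|t|.\tag{7}$$
Let $p$ realize $g(x)$, and put $\bar p=\phi(p)$. Note that $p\notin\partial K$.

*Step 1: $\bar p$ is regular in $S$.* Put $u(y)=\operatorname{dist}(x,Z\cap\phi^{-1}(y))$. By (FS), a geodesic of $S$ through $y$ lifts, through any point of $Z\cap\phi^{-1}(y)$, to a curve in $Z$ of the same length. The lift is a geodesic because $\phi$ is $1$-Lipschitz. Thus $u$ is Lipschitz and $u^2$ is $2$-concave. Since $u>0$, it is semiconcave.

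The function $u+\varepsilon\theta$ is minimal at $\bar p$. By Lemma 2.1, $du+\varepsilon\,d\theta=0$ there. The differentials of $u$, $\theta$, $d_{q_i}^2$ and $\theta-2^{-i}d_{q_i}^2$ are all concave. Hence $d\theta$ is affine on $T_{\bar p}S$, and so is $\ell_i=d(d_{q_i})$ for each $q_i\ne\bar p$.

In $T_{\bar p}S$, take a quasigeodesic $\gamma$ starting at $\uparrow_{\bar p}^{q_i}$ and heading toward the vertex. Then $\ell_i(\gamma(t))=t-1$ and $|\gamma(t)|\le t+1$. So $\ell_i$ takes the value $1$ on some unit vector, which must be opposite to $\uparrow_{\bar p}^{q_i}$. The directions $\uparrow_{\bar p}^{q_i}$ are dense, so the splitting theorem gives $T_{\bar p}S=\mathbb R^m$. In particular, $d\theta$ is linear.

*Step 2: the tangent cone at $p$.* Lifting geodesics from $\bar p$ to $p$ by (FS) does not decrease angles, since $\phi$ is $1$-Lipschitz. So limits of lifted directions over $v$ and over $-v$ are opposite, and they lie in the Euclidean factor of $T_pK$. Applying the angle inequality to $(v,v')$ and $(v,-v')$ shows that lifting extends to a linear isometric embedding. Thus $T_pK=\mathbb R^m\times N$, where $N$ is the cone over a circle.

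Let $R\subset N$ be the closed cone of vectors tangent to spokes at $p$. If $p\notin S$, then $R$ is a line. If $p\in S$, then $\rho$ is maximal at $p$. In either case, the directions of $R$ are $\pi/2$-dense in the circle. By (FS), a dense set of directions $(v,w)\in\mathbb R^m\times R$ start geodesics in $Z$ whose $\phi$-images are geodesics with velocity $v$.

Let $\xi=(\xi_1,\xi_2)$ be any choice of $\log_px$. First variation at the minimum $p$ gives
$$\langle\xi_1,v\rangle=\varepsilon|\xi|\,d\theta(v)\quad(v\in\mathbb R^m),\qquad\langle\xi_2,w\rangle\le0\quad(w\in R).\tag{8}$$
Hence $|\xi_1|/|\xi|\le\varepsilon\operatorname{Lip}\theta$, and $\xi_2\neq0$. By $\pi/2$-density, $\xi_2$ bisects a sector of angle $\pi$ bounded by rays of $R$, which may coincide.

Unfold the product of $\mathbb R^m$ and this sector to a Euclidean half-space $H$. The natural map $H\to T_pK$ is $1$-Lipschitz, preserves norms, is a local isometry near $\xi$, and sends $\partial H$ into $\mathbb R^m\times R$. We compute in $H$.

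*Step 3: comparison.* Let $\zeta=\log_pc(t)$. Along any sequence $t\to0$, a subsequence of these vectors converges to some $\xi$ as above. It suffices to prove (7) along such subsequences, with $b$ independent of the subsequence.

Write $\zeta=\mu\xi+e$ with $e\in\partial H$ and $\mu\to1$. By (8), $\xi$ is almost perpendicular to $\partial H$. So $|e|\le1.1\,|\zeta-\xi|$ if $\varepsilon$ is small.

By density and compactness of directions, there is $e'=(v',w')\in\partial H$ with $|e-e'|=o(|e|)$ that corresponds to the endpoint $p'\in Z$ of one of the geodesics from Step 2. Hinge comparison, the $2$-concavity of $\theta$, and (8) give
$$|c(t)p'|\le|\mu\xi+e-e'|\le\mu|\xi|+\frac{\langle e-e',\xi\rangle}{|\xi|}+o(|e|^2),$$
$$\varepsilon\theta(\phi(p'))\le\varepsilon\theta(\bar p)+\frac{\langle e',\xi\rangle}{|\xi|}+\varepsilon|e'|^2.$$
Adding these, we obtain
$$g(c(t))-\varepsilon\theta(\bar p)\le\frac{\langle\zeta,\xi\rangle}{|\xi|}+2\varepsilon|\zeta-\xi|^2
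=\frac{|\zeta|^2+|\xi|^2}{2|\xi|}-\Big(\frac1{2|\xi|}-2\varepsilon\Big)|\zeta-\xi|^2.$$
The last bracket is positive if $4\varepsilon\operatorname{diam}K<1$. Hinge comparison gives $|\zeta-\xi|\ge|t|$. Since $d_p^2\circ c$ is $2$-concave, $|\zeta|^2\le|\xi|^2+2|\xi|bt+t^2$ for some $b$ depending only on $p$ and $c$. Substituting these two inequalities yields (7). ∎

### 4.3. Proof of Proposition 4.1

Let $\iota:K'\to K$ be the $1$-Lipschitz extension of the inclusion of $\Omega$. Then $\Omega=\{h\circ\iota>0\}$.

*Step 1: $K'$ is a compact Alexandrov space with boundary $K'\setminus\Omega$.* Fix $x\in\Omega$. For $0<\varepsilon\le h(x)$, let $K^\varepsilon$ be the component of $\{h\ge\varepsilon\}$ containing $x$. By Lemma 4.3, it contains all geodesics of length less than $\varepsilon$ between its points. By globalization, its length metric makes it a compact space of nonnegative curvature.

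The function $h$ is concave on each of these spaces, so $K^\varepsilon$ is convex in $K^{\varepsilon'}$ for $\varepsilon'<\varepsilon$. Their union is $\Omega$. Thus $\Omega$ is a geodesic space satisfying the four-point comparison. Its completion $K'$ is therefore a nonnegatively curved Alexandrov space of dimension $m+2$.

Proper subsegments of geodesics are unique, so every geodesic of $K'$ is a limit of geodesics of $\Omega$. This has two consequences:

- $h\circ\iota$ and $\rho\circ\iota$ are concave;
- $\iota$ maps geodesics to quasigeodesics, by (T4) applied in the double of $K$.

If $K'$ were noncompact, there would be a ray from $x$. The nonnegative concave function $h\circ\iota$ would be nondecreasing along it. The ray would then stay in the compact set $K^{h(x)}$, which is impossible.

The set $K'\setminus\Omega$ is nonempty, and it is the minimum set of the nonconstant concave function $h\circ\iota$. A point where a concave function has zero differential is a maximum point. So Lemma 2.1 gives $K'\setminus\Omega\subset\partial K'$. The reverse inclusion is clear.

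*Step 2: $K'$ deformation retracts to $\hat S=\iota^{-1}(S)$.* Let $x'\in\Omega$ and $q\in S$. By Lemma 4.2 and the concavity of $\rho$, the half-open geodesic $[x'q)$ lies in $\Omega$. So it ends in $K'$ at a point over $q$. By compactness, for all $\hat p\in K'$ and $q\in S$,
$$\text{there is }\hat q\in\iota^{-1}(q)\text{ with }|\hat p\hat q|=|\iota(\hat p)\,q|.\tag{9}$$
In particular, $\hat S\ne\emptyset$.

Put $\hat C_j=\iota^{-1}(C_j)$. We show by induction that $\hat C_j$ is convex and that $\rho_j\circ\iota$ is concave on it. The maximum set of this function is $\hat C_{j+1}$, which is then convex. The case $j=0$ is contained in Step 1.

For $j\ge1$ we have $C_j\cap(Z\cup\partial K)=S$, so $\hat C_j\setminus\hat S\subset\Omega$. Thus $\rho_j\circ\iota$ is locally concave along geodesics away from $\hat S$, and it is maximal on $\hat S$. Hence it is concave. It follows that $\hat S$ is convex and is a deformation retract of $K'$.

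*Step 3: $\hat S$ has dimension $m$ and no boundary.* By (9), $\iota:\hat S\to S$ is a submetry. Let $\hat p\in\hat S$ lie over a regular point. By the splitting theorem, $T_{\hat p}\hat S=\mathbb R^m\times N'$ and $d\iota$ is the projection [KL, Proposition 5.1]. Since $\iota$ maps geodesics to quasigeodesics, $d\iota$ preserves norms. So $N'$ is a point, and $\dim\hat S=m$.

Suppose $\partial\hat S\ne\emptyset$, and let $\chi=d_{\partial\hat S}$. Take $\hat p$ over a regular point of $S$ at which (T3) holds. Infinite local geodesics of $S$ lift horizontally to infinite local geodesics from $\hat p$. The nonnegative concave function $\chi$ is nondecreasing along them. Hence $d\chi\ge0$ on $T_{\hat p}\hat S=\mathbb R^m$. So $d\chi=0$, and $\hat p$ is a maximum point of $\chi$.

Such points $\hat p$ are dense, because submetries are open. Therefore $\chi$ is constant, which is absurd.

Thus $K'$ is homotopy equivalent to a compact $m$-dimensional Alexandrov space without boundary, so its soul has dimension $m$. This proves Proposition 4.1, and with it Theorem 3. ∎
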